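\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
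\newcommand{\Rhat}{\widehat{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\title{Sharp conditions for deformed Dirac operators\\ to be $G$-Fredholm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochs and Song defined an equivariant index for Dirac operators deformed by a vector field along the orbits of a proper action. Their theorem requires a complete metric, a cocompact set of zeroes, and a rescaling function that is large compared to its own derivative. We remove completeness and the condition on the derivative, and give an explicit, sharp growth condition. We then allow non-cocompact sets of zeroes, under a condition that holds for all proper moment maps and is necessary for the result to be stable under dilations of the metric. Finally, we show that the dependence of the theorem on an auxiliary map to $G/K$ cannot be removed.
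\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

Consider a Lie group $G$ with finitely many connected components and a maximal compact subgroup $K$, acting properly and isometrically on a Riemannian manifold $M$. When $M/G$ is compact, invariant transversally elliptic operators have indices in the completed representation ring $\Rhat(K)$. This is due to Atiyah \cite{Atiyah} for compact $G$ and to Kasparov \cite{Kasparov} in general. When $M/G$ is noncompact, one can use the deformed Dirac operator
\[
D_{f\psi}=D-if\,c(v^\psi).
\]
Here $v^\psi$ is the vector field induced by an equivariant map $\psi\colon M\to\kg$, and $f$ is an invariant function. This deformation was used on compact manifolds by Tian and Zhang \cite{TZ}. Braverman \cite{Braverman} built an index theory on it for compact $G$.

Hochs and Song \cite{HS1} extended this to noncompact groups. They call an operator \emph{$G$-Fredholm for} an equivariant map $p\colon M\to G/K$ if, via $p$, it defines a class in $KK(C_0(G/K)\rtimes G,\C)\cong\Rhat(K)$. Their main result, Theorem 3.12 in \cite{HS1}, states that $D_{f\psi}$ has this property under the following conditions.
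\begin{enumerate}
\item The manifold $M$ is complete.
\item The function $f\geq 0$ is smooth and \emph{$\rho$-admissible}, meaning that $f^2\geq\rho\,(|df|+f+1)$ outside a cocompact set. The function $\rho$ comes out of the proof and is not made explicit.
\item The set of zeroes of $v^\psi$ is cocompact.
\item The map $p$ is fixed in advance, and $\rho$ depends on it.
\end{enumerate}
Conditions of the first three kinds also appear in \cite{Braverman}, in the sequel \cite{HS2}, and in the $KK$-theoretic treatment of compact groups by Loizides, Rodsphon and Song \cite{LRS}. The third excludes some proper moment maps. For such maps and compact $G$, an index has been assembled from indices on relatively compact subsets \cite{HSDuke, MZ, Paradan}. Deformations with noncompact vanishing sets have been studied for torus actions \cite{Fujita} and loop group spaces \cite{LS}.

\subsection*{The main results}

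We examine each of the four conditions; see Table \ref{table}.

Suppose first that the zeroes of $v=v^\psi$ form a cocompact set. Theorem \ref{thm growth} states that $D_{f\psi}$ is $G$-Fredholm for $p$ as soon as
\[
\frac{f|v|+b}{r^{-1}+|\psi|_p/|v|}\longrightarrow\infty
\]
at infinity in $M/G$. Here $b$ is the lowest eigenvalue of an explicit bundle endomorphism. The function $r$ is a length scale determined by $dp$ and by the incompleteness of $M$; one can take $r=1$ if $G$ is compact and $M$ is complete. No derivative of $f$ appears, and $f$ need not be continuous. This also strengthens Braverman's theorem for compact groups. The limit cannot be replaced by any finite lower bound.

Next, we attach a harmonic oscillator to every zero of $v$. We call $\psi$ \emph{weakly taming} if, for each irreducible representation of $K$, the corresponding parts of these oscillators are invertible outside a cocompact set. Theorem \ref{thm zeroes} states that this can replace cocompactness of the set of zeroes, if $df$ is controlled near that set. It also states that weak taming is \emph{equivalent} to the existence of a function $f$ that works for all sufficiently large, slowly varying dilations of the metric. Proper moment maps are weakly taming. In particular, the quantisation of Ma and Zhang \cite{MZ} is the $L^2$-index of a single operator on $M$.

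Finally, one would like $D_{f\psi}$ to be $G$-Fredholm for all maps $p$ at once, which is what the unqualified term \emph{$G$-Fredholm} means in \cite{HS1}. Theorem \ref{thm p} shows that this fails for every $\psi$ and $f$ if $M/G$ is connected and noncompact, unless there is only one map $p$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Hochs and Song \cite{HS1} & This paper\\
\hline
Metric & complete & arbitrary\\
\hline
Function $f$ & $\rho$-admissible & sharp lower bound (Theorem \ref{thm growth})\\
\hline
Map $\psi$ & cocompact zeroes & weakly taming (Theorem \ref{thm zeroes})\\
\hline
Map $p$ & fixed & must be fixed (Theorem \ref{thm p})\\
\hline
\end{tabular}
\caption{Conditions for $D_{f\psi}$ to be $G$-Fredholm}\label{table}
\end{table}

\subsection*{Overview}

Section \ref{sec prelim} sets up notation, and Section \ref{sec results} contains the precise statements. In Section \ref{sec rescale}, we reduce the $G$-Fredholm property to an estimate at infinity, which is proved in Section \ref{sec local}. The converse results are proved in Section \ref{sec optimal}.

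\section{Preliminaries}\label{sec prelim}

Let $G$, $K$ and $M$ be as above. The metric $g^M$ on $M$ is not assumed to be complete. We fix a $K$-invariant inner product on $\kg$, and hence an invariant metric on $G/K$. An invariant subset of $M$ is \emph{cocompact} if its quotient is compact, and \emph{relatively cocompact} if its closure is cocompact. An invariant function \emph{tends to infinity} if its sublevel sets are relatively cocompact. We write $|\cdot|$ for pointwise norms, and $\|\cdot\|$ for $L^2$ and operator norms.

\subsection{Deformed Dirac operators}

Let $\cE=\cE^+\oplus\cE^-$ be an equivariant Hermitian Clifford module over $M$, with $c(w)^2=-|w|^2$. Let $\nabla$ be an invariant Clifford connection, and $D$ its Dirac operator. For $X\in\kg$, set
\[
X^M_m=\ddt\exp(-tX)m,\qquad \cL_Xs=\ddt\exp(tX)\cdot s.
\]
A smooth equivariant map $\phi\colon M\to\kg$ defines a vector field $v^\phi_m=\phi(m)^M_m$ and an operator $(\cL_\phi s)(m)=(\cL_{\phi(m)}s)(m)$. If $\{e_j\}$ is a local orthonormal frame, then
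\begin{equation}\label{eq B}
B_\phi:=-\frac i2\sum_{j\neq k}(\nabla_{e_j}v^\phi,e_k)\,c(e_j)c(e_k)+i(\nabla_{v^\phi}-\cL_\phi)
\end{equation}
is an equivariant Hermitian endomorphism of $\cE$.

Fix such a map $\psi$, write $v=v^\psi$, and let $Z$ be the set of zeroes of $v$. Throughout, $f$ is a real, invariant, measurable, locally bounded function. The operator $D_{f\psi}=D-ifc(v)$ is symmetric on the space $H^1_c$ of compactly supported sections of Sobolev class $H^1$. By elliptic regularity, the domain of its adjoint lies in $H^1_\loc$. It is essentially self-adjoint if $M$ is complete. In general it has at least one odd, equivariant, self-adjoint extension: take the closure on $\cE^+$, and the adjoint of that closure on $\cE^-$.

\subsection{The $G$-index}

Fix a smooth equivariant map $p\colon M\to G/K$; such maps exist by \cite{Abels}. Then $M=G\times_KN$, where $N=p^{-1}(eK)$. For $\phi$ as above, define the invariant function $|\phi|_p$ by $|\phi|_p(gn)=|\phi(n)|$ for $g\in G$ and $n\in N$.

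The algebra $\cA=C_0(G/K)\rtimes G$ acts on $L^2(\cE)$. An element $a$ of the dense subalgebra $\cA^\infty=C_c^\infty(G\times G/K)$ acts by
\begin{equation}\label{eq pi}
\pi(a)s=\int_Gp^*(a(g,\cdot))\,g\cdot s\,dg.
\end{equation}
In particular, $\pi(e\otimes h)=p^*h\,\pi_G(e)$, where $\pi_G(e)=\int_Ge(g)g\,dg$. Put $F(x)=x(1+x^2)^{-1/2}$.

\begin{definition}
An odd, equivariant, self-adjoint operator $A$ is \emph{$G$-Fredholm for $p$} if $[F(A),\pi(a)]$ and $\pi(a)(F(A)^2-1)$ are compact for all $a\in\cA$. Its \emph{$G$-index} is the resulting class in $KK(\cA,\C)$. We say that $D_{f\psi}$ is $G$-Fredholm for $p$ if all its odd, equivariant, self-adjoint extensions are, and they have the same index.
\end{definition}

For complete $M$, this is the definition in \cite{HS1}. We will use the criterion of Baaj and Julg \cite{BJ}: $A$ is $G$-Fredholm for $p$ if, for all $a\in\cA^\infty$, the operator $\pi(a)$ preserves $\dom A$, the commutator $[A,\pi(a)]$ is bounded, and $\pi(a)(A+i)^{-1}$ is compact.

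\subsection{Projections in the crossed product}\label{sec proj}

By Green's imprimitivity theorem \cite{Green}, $\cA$ is the algebra of compact operators on $L^2(G)$ that commute with right translations by $K$. The subalgebra $\cA^\infty$ consists of those with smooth, compactly supported kernels. For a section $s$, set $\tilde s(g,n)=g^{-1}s(gn)$. This identifies
\[
L^2(\cE)\cong\bigl(L^2(G)\otimes L^2(\cE|_N)\bigr)^K
\]
for a suitable smooth measure on $N$. The algebra $\cA$ acts on the first factor. Invariant functions and equivariant endomorphisms act on the second.

The $K$-finite vectors in $C^\infty_c(G)$ are dense in $L^2(G)$. So there is a countable family $\cV$ of mutually orthogonal irreducible $K$-subspaces $V\subset C_c^\infty(G)$ with dense span. Every irreducible representation of $K$ occurs in $\cV$. The orthogonal projection $P_V$ onto $V$ lies in $\cA^\infty$, and we also write $P_V$ for $\pi(P_V)$. The finite sums of these projections form an approximate unit of $\cA$. The pairing of $[P_V]$ with a class $x\in KK(\cA,\C)\cong\Rhat(K)$ is $\dim(x\otimes V)^K$, and these integers determine $x$.

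Set $\cD_V=P_VH^1_c\subset H^1_c$, and let $R_X$ be the derivative of right translation on $G$ by $\exp(tX)$. Then $\cL_\phi$ acts on $\tilde s(\cdot,n)$ as $-R_{\phi(n)}$. Since $V$ is finite-dimensional, there is a constant $C_V$ such that
\begin{equation}\label{eq Lie}
|(\cL_\phi u,u)|\leq C_V\,(|\phi|_p\,u,u)\qquad\text{for all $u\in\cD_V$ and all $\phi$.}
\end{equation}

\section{The main results}\label{sec results}

\subsection{The growth condition}

\begin{definition}
A \emph{scale function} is an invariant, locally Lipschitz function $r\colon M\to{]0,1]}$ such that $|dr|\leq1$, $r|dp|\leq1$, and the metric $r^{-2}g^M$ is complete.
\end{definition}

Scale functions exist. Let $\partial M$ be the set of points added to $M$ in its metric completion, and put
\[
r(m)=\min\Bigl\{1,\ d(m,\partial M),\ \inf_{m'\in M}\bigl(d(m,m')+|d_{m'}p|^{-1}\bigr)\Bigr\}.
\]
This function is positive, invariant and $1$-Lipschitz. On a path of finite length for $r^{-2}g^M$, the function $\log r$ is bounded, so the path stays away from $\partial M$. Hence $r^{-2}g^M$ is complete. If $M$ is complete and $dp$ is bounded, then small constants are scale functions.

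On $M\setminus Z$, let $b$ be the lowest eigenvalue of $B_{\psi/|v|}$.

\begin{theorem}[Large deformations are $G$-Fredholm]\label{thm growth}
Suppose that $Z$ is cocompact, and let $r$ be a scale function. If the function
\begin{equation}\label{eq growth}
\frac{f|v|+b}{r^{-1}+|\psi|_p/|v|}
\end{equation}
on $M\setminus Z$ tends to infinity, then $D_{f\psi}$ is $G$-Fredholm for $p$.
\end{theorem}

Let $q$ be any continuous invariant function tending to infinity. The theorem applies whenever, outside a cocompact set,
\[
f\geq\rho:=\bigl(q\,(r^{-1}+|\psi|_p/|v|)-b\bigr)/|v|.
\]
Since $\rho$-admissible functions satisfy this inequality, Theorem 3.12 in \cite{HS1} follows.

For compact $G$ and complete $M$, Definition 2.6 in \cite{Braverman} requires that
\[
\frac{f^2|v|^2}{|df||v|+f\vartheta+1}\to\infty,\qquad\text{where }\vartheta=|\psi|+|\nabla v|+|\nabla_v-\cL_\psi|+|v|+1.
\]
As $|b|\,|v|\leq C\vartheta$, our condition already holds if $f|v|^2/\vartheta\to\infty$.

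The denominator in \eqref{eq growth} dominates the three functions $1$, $|dp|$ and $|\psi|_p/|v|$. Each of them is needed.

\begin{proposition}\label{prop sharp}
Let $\kappa>0$, and choose one of these three functions. There is an example with $M$ complete, $Z=\emptyset$ and $b=0$, in which \eqref{eq growth} is at least $\kappa$, the quotient of $f|v|$ by the sum of the other two functions tends to infinity, and $D_{f\psi}$ is not $G$-Fredholm for $p$.
\end{proposition}

\subsection{Non-cocompact sets of zeroes}

Let $m\in Z\cap N$. Its stabiliser $G_m$ lies in $K$. Let $\nu_m\subset T_mM$ be the normal space to the orbit, with orthonormal basis $\{e_j\}$ and corresponding coordinates $y_j$. Set $T_m=(\nabla v)_m$, an endomorphism of $T_mM$. The \emph{model operator} at $m$ is the $G_m$-equivariant, essentially self-adjoint operator
\[
D_m=\sum_jc(e_j)\frac{\partial}{\partial y_j}-ic(T_my)\qquad\text{on }L^2(\nu_m,\cE_m).
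\]
For $V\in\hat K$, let $Z_V\subset Z$ be the union of the orbits of the points $m\in Z\cap N$ for which $1\otimes D_m$ has no bounded inverse on $(V\otimes L^2(\nu_m,\cE_m))^{G_m}$.

\begin{definition}
The map $\psi$ is \emph{weakly taming} if $Z_V$ is relatively cocompact for every $V\in\hat K$.
\end{definition}

This is automatic if $Z$ is cocompact. To state a converse we have to vary the metric, since even an undeformed Dirac operator may have compact resolvent. For a positive $\omega\in C^\infty(M)^G$, consider the metric $\omega^2g^M$, the Clifford action $\omega c$, and the connection $\nabla_w-\frac14[c(w),c(d\log\omega)]$. By conformal covariance \cite{Hitchin}, multiplication by $\omega^{\dim M/2}$ identifies the deformed Dirac operator for these data with
\[
D^\omega_{f\psi}:=\omega^{-1/2}D\omega^{-1/2}-i\omega fc(v)=\omega^{-1/2}D_{\omega^2f\psi}\,\omega^{-1/2}.
\]

\begin{theorem}[Weakly taming maps]\label{thm zeroes}\leavevmode
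\begin{enumerate}
\item[(a)] Suppose that $\psi$ is weakly taming, and let $W$ be an invariant open neighbourhood of $Z$. There is a positive $\rho\in C^\infty(M)^G$ such that $D_{f\psi}$ is $G$-Fredholm for $p$ whenever $f$ is locally Lipschitz on $W$ and, outside a cocompact set,
\begin{equation}\label{eq f rho}
f\geq\rho\ \text{ on $M$},\qquad \rho|df|\leq f^{3/2}\ \text{ on $W$}.
\end{equation}
\item[(b)] The map $\psi$ is weakly taming if and only if there are positive $f,\rho\in C^\infty(M)^G$ such that $D^\omega_{f\psi}$ is $G$-Fredholm for $p$ for all positive $\rho$-admissible functions $\omega$.
\item[(c)] Suppose that $T_m|_{\nu_m}$ is injective for all $m\in Z\cap N$. If $\psi$ is not weakly taming, then the conclusion of (a) fails for some complete metric $\omega^2g^M$.
\end{enumerate}
\end{theorem}

Functions as in \eqref{eq f rho} exist for every $\rho$; see \eqref{eq k}. If $Z$ is cocompact, we can take $W$ relatively cocompact, and the second condition in \eqref{eq f rho} is void. We do not know if it can be dropped in general.

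Weak taming can be checked in terms of weights. For $m\in Z$, the element $\psi(m)$ lies in the Lie algebra of $G_m$. Let $\lambda(m)$ be the lowest eigenvalue of $-i\psi(m)$ on $\cE_m$, plus the sum of its positive eigenvalues on $T_mM\otimes\C$.

\begin{proposition}\label{prop weights}
For every $V\in\hat K$ there is a constant $C$ such that $\lambda\leq C|\psi|_p$ on $Z_V$.
\end{proposition}

Now suppose that $M$ is even-dimensional and $\cE$ is the spinor bundle of an equivariant $\Spin^c$-structure. Let $L$ be its determinant line bundle. Alternatively, for an invariant almost complex structure, let $\cE=\bigwedge^{0,*}T^*M\otimes L$, with $L$ any equivariant Hermitian line bundle. An invariant Hermitian connection on $L$ defines a moment map $\mu\colon M\to\kg^*$ by $i\langle\mu,X\rangle=\cL_X-\nabla^L_{X^M}$. Identify $\kg^*$ with $\kg$ via the inner product, and set $\psi(gn)=\Ad(g)\mu(n)$ for $n\in N$.

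\begin{corollary}\label{cor moment}
If $\mu|_N$ is proper, in particular if $\mu$ is proper, then $\psi$ is weakly taming.
\end{corollary}
\begin{proof}
At $n\in Z\cap N$, the element $-i\psi(n)$ acts on $L_n$ as $|\mu(n)|^2$. For a spinor bundle, $\lambda(n)$ is the highest eigenvalue of $-i\psi(n)$ on $\cE_n$; see \eqref{eq lambda}. So in both cases $\lambda(n)\geq|\mu(n)|^2/2$. By Proposition \ref{prop weights}, $\mu$ is bounded on $Z_V\cap N$.
\end{proof}

\subsection{Dependence on choices}

The indices obtained in Theorems \ref{thm growth} and \ref{thm zeroes} are local in the following sense.

\begin{proposition}\label{prop local}
For $j=0,1$, consider data $(M_j,\cE_j,\psi_j,p_j,f_j)$ as in Theorem \ref{thm growth}, or as in Theorem \ref{thm zeroes}(a) with the function $\rho$ from its proof. Fix $V\in\hat K$. Let $S_j\subset M_j$ be the set $Z$ in the first case, and $\overline{Z_V}$ in the second. Suppose that $M_0$ and $M_1$ share an invariant open subset $U$ that contains $S_0$ and $S_1$, and on which all data other than the functions $f_j$ coincide. Then the two $G$-indices have the same pairing with $V$.
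\end{proposition}

So the index does not depend on $f$. If $Z$ is cocompact, it equals the index of \cite{HS1} for any complete metric that agrees with $g^M$ near $Z$. For weakly taming $\psi$, its pairing with $V$ can be computed on any invariant open set $U\supset Z_V$ for which $U\cap Z$ is cocompact.

For example, let $G$ be compact and connected, and $M$ a prequantised Hamiltonian manifold with proper moment map $\mu$. Then we can take $U=\{|\mu|^2<t\}$, for large regular values $t$ of $|\mu|^2$. By Theorem 5.5 in \cite{Braverman}, the index on $U$ is the transversal index whose limit as $t\to\infty$ defines the quantisation in \cite{MZ}. So that quantisation is the index of $D_{f\psi}$ on $M$.

The $G$-Fredholm property itself does depend on $p$.

\begin{theorem}[The map $p$ must be fixed]\label{thm p}
Suppose that $M/G$ is connected and noncompact, and that there is more than one smooth equivariant map $M\to G/K$. Then for all $\psi$ and $f$, and every odd, equivariant, self-adjoint extension $A$ of $D_{f\psi}$, there is a map $p$ for which $A$ is not $G$-Fredholm.
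\end{theorem}

There is more than one such map if, for instance, $G$ is noncompact and some stabiliser is trivial.

\subsection{Idea of the proofs}

The condition on $df$ in \cite{Braverman, HS1} comes from squaring $D_{f\psi}$. Away from $Z$, we pair $D_{f\psi}u$ with $-ic(v/|v|)u$ instead, as in the classical positive commutator method, so that $f$ is never differentiated. Near $Z$, we compare $D_{f\psi}^2$ with $D_m^2$. This is a harmonic approximation in the tradition of Melin \cite{Melin} and Simon \cite{Simon}; for related deformations, see \cite{PR, TZ}. In both regions we work on the ranges of the projections $P_V$, where derivatives along orbits are locally bounded.

The main difficulty is that $[D,\pi(a)]$ is unbounded in general, because $dp$ is. The operator $r^{1/2}D_{f\psi}r^{1/2}$ does not have this defect. We show that it has the same bounded transform as $D_{f\psi}$ at high energies, although $r$ may tend to zero and $D_{f\psi}$ may have many self-adjoint extensions. Conformal changes of unbounded $KK$-cycles are studied by Masters and Rennie \cite{MR}. Here $D_{f\psi}$ need not be such a cycle, and we give a direct argument.

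\section{Rescaling Dirac operators}\label{sec rescale}

\subsection{The rescaled operator}

Fix a scale function $r$. Closed balls for $r^{-2}g^M$ are compact, by the Hopf--Rinow theorem for length spaces. A path from $m$ of length at most $\frac34r(m)$ has length at most $3$ for $r^{-2}g^M$. So the closed $g^M$-ball of radius $\frac34r(m)$ around $m$ is compact.

The distance for $r^{-2}g^M$ also provides two kinds of Lipschitz cutoff functions with values in $[0,1]$. There are compactly supported functions $\chi_j\to1$ with $r|d\chi_j|\leq1/j$. And for each cocompact set $S$ there is an invariant, cocompactly supported function $\chi$, equal to $1$ near $S$, with $r|d\chi|\leq1$.

Let $A_r$ be the closure of the operator
\begin{equation}\label{eq Ar}
r^{1/2}D_{f\psi}r^{1/2}=rD_{f\psi}+\tfrac12c(dr)=D_{f\psi}r-\tfrac12c(dr)
\end{equation}
on $H^1_c$. If $u\in\dom A_r^*$, then $u\in H^1_\loc$, and $\chi_ju\to u$ in the graph norm. So $A_r$ is self-adjoint. For $a\in\cA^\infty$, the commutator $[A_r,\pi(a)]$ is obtained by replacing $p^*(a(g,\cdot))$ by $rc(d\,p^*(a(g,\cdot)))$ in \eqref{eq pi}. As $r|dp|\leq1$, it is bounded, uniformly in $f$.

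\subsection{Comparing bounded transforms}

\begin{lemma}\label{lem max}
There is a universal constant $C$ such that for all $\alpha\in\R$, all self-adjoint extensions $A$ of $D_{f\psi}-\alpha$, and all $s\in L^2(\cE)$,
\[
\int_M\frac1{r(m)}\int_0^{r(m)}\bigl|(e^{-t|A|}s)(m)\bigr|^2\,dt\,dm\leq C\|s\|^2.
\]
\end{lemma}
\begin{proof}
We first recall finite propagation speed. Let $S$ be a compact set with compact closed $\delta$-neighbourhood, and set $\varphi=-\kappa\max(\delta-d(\cdot,S),0)$, for $\kappa>0$. Since $e^{2\varphi}-1$ is Lipschitz and compactly supported, $e^{2\varphi}$ preserves $\dom A$. Differentiating $\|e^\varphi e^{itA}u\|^2$ for $u\in\dom A$ gives $\|e^\varphi e^{itA}u\|\leq e^{\kappa|t|}\|e^\varphi u\|$, and this extends to all $u$. Let $\kappa\to\infty$. We find that if $u$ is supported in $S$ and $|t|<\delta$, then $e^{itA}u$ is supported in the closed $\delta$-neighbourhood of $S$.

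Let $\phi$ be a real, even Schwartz function with $\phi(0)=1$, whose Fourier transform is supported in $[-1/8,1/8]$. For $k\in\Z$, put $M_k=\{2^{-k-1}<r\leq2^{-k}\}$ and $M_k'=M_{k-1}\cup M_k\cup M_{k+1}$. The closed $2^{-k-2}$-neighbourhood of a compact subset of $M_k$ is compact and lies in $M_k'$. Hence, for $0<\tau\leq1$, the operator $\phi(2^{-k}\tau A)$ maps $L^2(\cE|_{M_k})$ into $L^2(\cE|_{M'_k})$. Taking adjoints, we obtain
\[
\sum_k\|1_{M_k}\phi(2^{-k}\tau A)s\|^2\leq\|\phi\|_\infty^2\sum_k\|1_{M_k'}s\|^2\leq3\|\phi\|^2_\infty\|s\|^2.
\]
The function $\phi_1(x)=e^{-|x|}-\phi(x)$ is $O(\min(|x|,|x|^{-1}))$. So $\sum_k\phi_1(2^{-k}x)^2$ is bounded in $x$, and $\sum_k\|\phi_1(2^{-k}\tau A)s\|^2\leq C\|s\|^2$ by the spectral theorem. The integral in the statement is at most
\[
2\int_0^1\sum_k\|1_{M_k}e^{-2^{-k}\tau|A|}s\|^2\,d\tau,
\]
so these two bounds prove the lemma.
\end{proof}

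\begin{proposition}\label{prop compare}
For every self-adjoint extension $A$ of $D_{f\psi}$,
\[
\lim_{L\to\infty}\bigl\|(F(A)-F(A_r))\,1_{[L,\infty[}(|A_r|)\bigr\|=0.
\]
\end{proposition}
\begin{proof}
We claim that for all $\alpha,L>0$,
\begin{equation}\label{eq angle}
\bigl\|1_{]-\infty,\alpha]}(A)\,1_{[L,\infty[}(A_r)\bigr\|\leq C(1+\alpha)L^{-1/2}.
\end{equation}
Let $u$ and $s$ have bounded spectral supports, in $[L,\infty[$ for $A_r$ and in $]-\infty,\alpha]$ for $A$, respectively. On $[0,\infty[\times M$, set
\begin{gather*}
Y(t)=e^{t(A-\alpha)}s=e^{-t|A-\alpha|}s,\qquad \Phi(\tau)=\max(1-\tau,0)\,e^{-\tau A_r}u,\\
U_j(t,m)=\chi_j(m)\,\Phi(t/r(m),m).
\end{gather*}
The sections $Y$ and $\Phi$ are in $H^1_\loc$. The change of variable $\tau=t/r(m)$ is locally bi-Lipschitz, so $U_j$ is in $H^1$. It has compact support and boundary value $\chi_ju$, and it vanishes for $t\geq r(m)$. By the chain rule and \eqref{eq Ar},
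\[
r\,(\partial_t+D_{f\psi}-\alpha)U_j(t,m)=E_j(t/r(m),m),
\]
where
\[
E_j=\chi_j\Bigl((\partial_\tau+A_r)\Phi-c(dr)\bigl(\tfrac12+\tau\partial_\tau\bigr)\Phi-\alpha r\Phi\Bigr)+rc(d\chi_j)\Phi.
\]
For $0<\tau<1$, we have $(\partial_\tau+A_r)\Phi=-e^{-\tau A_r}u$. Therefore
\[
\|E_j(\tau)\|\leq C(1+\alpha)\|(1+\tau A_r)e^{-\tau A_r}u\|\leq C(1+\alpha)e^{-\tau L/2}\|u\|.
\]
Since $\partial_tY=(D_{f\psi}-\alpha)Y$, integration by parts gives
\[
-(\chi_ju,s)=\int_M\frac1{r(m)}\int_0^{r(m)}\bigl(E_j(t/r(m),m),Y(t,m)\bigr)\,dt\,dm.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem max},
\[
|(\chi_ju,s)|\leq C\Bigl(\int_0^1\|E_j(\tau)\|^2d\tau\Bigr)^{1/2}\|s\|\leq C(1+\alpha)L^{-1/2}\|u\|\,\|s\|.
\]
Letting $j\to\infty$ proves \eqref{eq angle}.

It follows that
\[
\|(F(A)-F(A_r))1_{[L,\infty[}(A_r)\|\leq(1-F(\alpha))+2C(1+\alpha)L^{-1/2}+(1-F(L)).
\]
For $\alpha=L^{1/4}$, this tends to zero. To treat the negative spectrum, replace $c$ by $-c$.
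\end{proof}

\subsection{A criterion}

\begin{proposition}\label{prop criterion}
Suppose that for every $V\in\cV$ and $\Lambda>0$, there is a cocompact set $S$ such that $\|A_ru\|\geq\Lambda\|u\|$ for all $u\in\cD_V$ supported outside $S$. Then $A_r$ satisfies the Baaj--Julg conditions, and $D_{f\psi}$ is $G$-Fredholm for $p$, with the same index as $A_r$. The pairing of this index with $V$ is the graded dimension of the kernel of $P_VA_rP_V$ on $P_VL^2(\cE)$.
\end{proposition}
\begin{proof}
Let $\chi$ be an invariant cutoff function for $S$. For $s\in H^1_c$, apply the hypothesis to $(1-\chi)P_Vs$. This gives
\[
\Lambda\|(1-\chi)P_Vs\|\leq\|A_rs\|+C\|s\|,
\]
where $C=\|[A_r,P_V]\|+1$. So $(1-\chi)P_V(A_r+i)^{-1}$ has norm at most $(1+C)/\Lambda$. The operator $\chi P_V(A_r+i)^{-1}$ maps into $H^1$-sections supported in a fixed compact set, so it is compact by the Rellich lemma. Hence $P_V(A_r+i)^{-1}$ is compact. Using the approximate unit from Subsection \ref{sec proj}, we see that $\pi(a)(A_r+i)^{-1}$ is compact for all $a\in\cA$.

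Let $A$ be an odd, equivariant, self-adjoint extension of $D_{f\psi}$. For all $L$ and $a$, the operator $1_{[0,L[}(|A_r|)\pi(a)$ is compact. By Proposition \ref{prop compare}, $(F(A)-F(A_r))\pi(a)$ is compact, and so is its adjoint. Thus $F(A)$ is a locally compact perturbation of $F(A_r)$. It is therefore a Kasparov cycle in the same class.

The last claim is the usual formula for the index pairing. It applies because $A_r$ differs from $P_VA_rP_V+(1-P_V)A_r(1-P_V)$ by a bounded operator.
\end{proof}

\section{Local estimates}\label{sec local}

\subsection{Proof of Theorem \ref{thm growth}}

For an endomorphism $T$ of a tangent space, put $\gamma(T)=\sum_jc(e_j)c(Te_j)$. For a vector field $w$, one has $Dc(w)+c(w)D=\gamma(\nabla w)-2\nabla_w$. Take $w=v^\phi$, multiply by $-i/2$, and take real parts. By \eqref{eq B}, this yields
\begin{equation}\label{eq multiplier}
\re\bigl(Du,-ic(v^\phi)u\bigr)=(B_\phi u,u)+\re(i\cL_\phi u,u)\qquad(u\in H^1_c).
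\end{equation}

Let $u\in\cD_V$ be supported in $M\setminus Z$. There the endomorphism $\beta=-ic(v/|v|)$ is a self-adjoint unitary, and $D_{f\psi}=D+f|v|\beta$. Apply \eqref{eq multiplier} and \eqref{eq Lie} to $\phi=\psi/|v|$ and the section $r^{1/2}u$. We obtain
\begin{equation}\label{eq first order}
\begin{split}
\|A_ru\|\,\|u\|&\geq\re\bigl(D_{f\psi}r^{1/2}u,\beta r^{1/2}u\bigr)\\
&\geq\Bigl(r\bigl(f|v|+b-C_V|\psi|_p/|v|\bigr)u,u\Bigr).
\end{split}
\end{equation}
Where \eqref{eq growth} is at least $\max(\Lambda,C_V)$, the function on the right is at least $\Lambda$. So Theorem \ref{thm growth} follows from Proposition \ref{prop criterion}. \hfill$\square$

\subsection{The model operators}\label{sec model}

Fix $V\in\cV$ and $m\in Z\cap N$. Write $H=G_m$, $X=\psi(m)$, $\nu=\nu_m$ and $T=T_m$. Let $O=\nu^\perp$ be the tangent space to the orbit. Let $X_T$ and $X_\cE$ denote the actions of $X$ on $T_mM$ and $\cE_m$. The map $T$ commutes with $H$ and vanishes on $O$. For $w\in T_mM$,
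\begin{equation}\label{eq T}
Tw=-X_Tw+(d_m\psi(w))^M_m\ \in\ -X_Tw+O.
\end{equation}
In particular, $T$ has trace zero. Hence $B_\psi(m)=-\frac i2\gamma(T)-iX_\cE$.

Let $\Delta$ be the nonnegative Laplacian on $\nu$. By \eqref{eq T},
\[
D_m^2=\Delta+|Ty|^2-i\gamma(T)-2i\partial_{X_Ty}.
\]
The element $X$ acts on functions $\nu\to V\otimes\cE_m$ as $R_X+X_\cE-\partial_{X_Ty}$. So on $H$-invariant functions,
\begin{equation}\label{eq model}
D_m^2=\Delta+|Ty|^2+Q_m,\qquad Q_m:=2B_\psi(m)-2iR_X.
\end{equation}

\medskip\noindent\emph{Proof of Proposition \ref{prop weights}.}
Let $\|\cdot\|_1$ be the trace norm. The singular value decomposition shows that $\Delta+|Ty|^2\geq\|T\|_1$, and that $|\gamma(T')|\leq\|T'\|_1$ for every endomorphism $T'$. Since $[\gamma(X_T),c(w)]=4c(X_Tw)$, we have $-iX_\cE=\Theta-\frac i4\gamma(X_T)$, where $\Theta$ is Hermitian and commutes with the Clifford action. Let $\theta$ be the lowest eigenvalue of $\Theta$, and let $a_j$ be the positive eigenvalues of $-iX_T$. On each eigenspace of $\Theta$, the operator $-\frac i4\gamma(X_T)$ has the eigenvalues $\frac12\sum_j\pm a_j$, for all choices of signs. Therefore
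\begin{equation}\label{eq lambda}
\lambda(m)=\theta+\tfrac12\sum_ja_j=\theta+\tfrac14\|X_T\|_1.
\end{equation}

Split $T_mM$ into the spectral subspace of $X_T$ for eigenvalues of modulus greater than $\|\ad X\|$, and its orthogonal complement. Accordingly, write $X_T=X_1\oplus X_2$ and $T=T_1\oplus T_2$. The space $O$ is a quotient of $\kg$, so it lies in the second summand. Hence $T_1=-X_1$ by \eqref{eq T}. Also, $\|X_2\|_1\leq C|X|$ and $|R_X|\leq C|X|$ on $V$, with $C$ independent of $m$. Now \eqref{eq model} gives
\[
\begin{split}
D_m^2&\geq\bigl(\|X_1\|_1+\tfrac i2\gamma(X_1)\bigr)+\bigl(\|T_2\|_1-i\gamma(T_2)\bigr)+2\Theta-C|X|\\
&\geq\tfrac12\|X_1\|_1+2\theta-C|X|\ \geq\ 2\lambda(m)-C'|X|.
\end{split}
\]
If $m\in Z_V$, the right hand side cannot be positive. \hfill$\square$

\medskip
We will compare $D_{f\psi}$ with $D_m$ in the following coordinates. Let $\Sigma\subset N$ be a small slice at $m$ for the action by $K$. Then $\Omega=G\cdot\Sigma\cong G\times_H\Sigma$ is open in $M$. Trivialise $TM|_\Sigma$ and $\cE|_\Sigma$ isometrically and $H$-equivariantly. Choose an $H$-equivariant chart $y^0\colon\Sigma\to\nu$ centred at $m$, whose derivative at $m$ is the orthogonal projection $T_m\Sigma\to\nu$. Let $T^+$ be the pseudo-inverse of $T|_\nu$, and $\Pi$ the orthogonal projection of $\nu$ onto $\ker T|_\nu$. Then
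\[
y=\Pi y^0+T^+v
\]
is an equivariant chart near $m$ with the same derivative at $m$. The vector $Ty$ is the orthogonal projection of $v$ onto the image of $T$. So
\begin{equation}\label{eq chart}
|Ty|\leq|v|,\qquad v=Ty+O(|y|^2).
\end{equation}

A section $u\in\cD_V$ supported in $\Omega$ corresponds to an $H$-invariant function $\tilde u\in H^1_c(\Sigma,V\otimes\cE_m)$. We normalise $dy$ so that $\|u\|^2=\int_\Sigma|\tilde u|^2J\,dy$ for a smooth function $J$ with $J(m)=1$. Choose $Y_j\in\kg$ so that the vectors $\partial/\partial y_j+Y_j^M$ equal $e_j$ at $m$. The covariant derivatives along these vectors correspond to $\partial/\partial y_j$, up to endomorphisms and the operators $R_{Y_j}$, all of which are bounded on the sections considered. Derivatives along orbits are bounded for the same reason. This has two consequences. Given $\varepsilon>0$, we can shrink $\Sigma$ so that
\begin{equation}\label{eq gradient}
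\|\nabla u\|^2\geq(1-\varepsilon)\int_\Sigma|d\tilde u|^2dy-C_\varepsilon\|u\|^2.
\end{equation}
And, up to an error of norm at most $C\|u\|$, the section $Du$ corresponds to
\begin{equation}\label{eq D slice}
\sum_j\bigl(c(e_j)+O(|y|)\bigr)\frac{\partial\tilde u}{\partial y_j}.
\end{equation}

\subsection{An estimate near an orbit}

\begin{lemma}\label{lem orbit}
Let $V\in\cV$ and $m\in N\setminus Z_V$. There are an invariant open neighbourhood $\Omega$ of $m$ and a number $\delta>0$ such that
\[
\|D_{f\psi}u\|^2\geq\delta\,(fu,u)
\]
for all $u\in\cD_V$ supported in $\Omega$, provided that $f\geq1/\delta$ on $\supp u$. If $m\in Z$, we also require that $f$ is locally Lipschitz on $\Omega$, with $|df|\leq\delta f^{3/2}$ on $\supp u$.
\end{lemma}
\begin{proof}
Suppose that $m\notin Z$. Take $\Omega$ relatively cocompact, with $|v|\geq2\kappa>0$ on it. The computation \eqref{eq first order}, with $r$ replaced by $1$, gives $\|D_{f\psi}u\|\,\|u\|\geq\kappa(fu,u)$ if $\delta$ is small. Since $(fu,u)\geq\|u\|^2/\delta$, it follows that $\|D_{f\psi}u\|^2\geq\kappa^2\delta^{-1}(fu,u)$, which suffices.

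Suppose that $m\in Z$. Then $D_m^2\geq\kappa>0$ on $(V\otimes L^2(\nu,\cE_m))^H$. By \eqref{eq model} and a dilation, all $t>0$ and all invariant $w\in H^1_c(\nu,V\otimes\cE_m)$ satisfy
\begin{equation}\label{eq scaled}
\int\bigl(|dw|^2+t^2|Ty|^2|w|^2+t(Q_mw,w)\bigr)dy\geq\kappa t\int|w|^2dy.
\end{equation}
Let $0<\varepsilon<1$. Below, $C$ denotes constants independent of $\varepsilon$, $\delta$, $f$ and $u$.

For $n\in N$, let $Q_n$ be the Hermitian part of $2B_\psi(n)-2iP_VR_{\psi(n)}$ on $V\otimes\cE_n$. It is continuous in $n$, and agrees with \eqref{eq model} at $m$. Applying \eqref{eq multiplier} to $\psi$ and $f^{1/2}u$ gives
\[
2\re\bigl(Du,-ifc(v)u\bigr)\geq(fQu,u)-(|df||v|u,u).
\]
We have $|df||v|\leq\delta(f^2|v|^2+f)$ and $1\leq\delta f$ on $\supp u$. By the Weitzenb\"ock formula, $\|Du\|^2\geq\|\nabla u\|^2-C\|u\|^2$. Hence
\[
\|D_{f\psi}u\|^2\geq\|\nabla u\|^2+(1-\delta)\|f|v|u\|^2+\bigl(f(Q-C\delta)u,u\bigr).
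\]
Now first shrink $\Sigma$, and then choose $\delta$ small. By \eqref{eq chart} and \eqref{eq gradient}, we can arrange that
\begin{equation}\label{eq frozen}
\|D_{f\psi}u\|^2\geq\int\Bigl((1-\varepsilon)\bigl(|d\tilde u|^2+f^2|Ty|^2|\tilde u|^2\bigr)+f\bigl((Q_m-\varepsilon)\tilde u,\tilde u\bigr)\Bigr)dy.
\end{equation}

Choose $\eta\in C_c^\infty({]0,2[})$ with $\sum_{k\in\Z}\eta(x-k)^2=1$. Put $\eta_k=\eta(\varepsilon^{-1}\log f-k)$ and $t_k=e^{\varepsilon k}$. Then $t_k\leq f\leq e^{2\varepsilon}t_k$ where $\eta_k\neq0$. On $\supp\tilde u$, for small enough $\delta$,
\[
\sum_k|d\eta_k|^2\leq C\varepsilon^{-2}\delta^2f\leq\varepsilon f.
\]
Insert the identity $|d\tilde u|^2=\sum_k|d(\eta_k\tilde u)|^2-\sum_k|d\eta_k|^2|\tilde u|^2$ into \eqref{eq frozen}. Apply $(1-\varepsilon)$ times \eqref{eq scaled} to $w=\eta_k\tilde u$ and $t=t_k$. Since $|f-(1-\varepsilon)t_k|\leq C\varepsilon f$ where $\eta_k\neq0$, summing over $k$ gives
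\[
\|D_{f\psi}u\|^2\geq(\kappa-C\varepsilon)\int f|\tilde u|^2dy.
\]
For small $\varepsilon$, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop global}
Let $V\in\cV$, and let $W$ be an invariant open neighbourhood of $Z$. There is a positive, continuous, invariant function $\rho_V$ on $M\setminus\overline{Z_V}$ with the following property. Let $f$ be locally Lipschitz on $W$, and let $u\in\cD_V$ be supported in $M\setminus\overline{Z_V}$. Suppose that \eqref{eq f rho} holds on $\supp u$, with $\rho=\rho_V$. Then for every scale function $r$,
\begin{equation}\label{eq global}
\|A_ru\|+\|u\|\geq\|r(f/\rho_V)^{1/2}u\|.
\end{equation}
\end{proposition}
\begin{proof}
Cover $M\setminus\overline{Z_V}$ by sets $\Omega$ as in Lemma \ref{lem orbit}, taking $\Omega\subset W$ for points of $Z$. Let $\{\zeta_j^2\}$ be a subordinate, locally finite partition of unity on $M\setminus\overline{Z_V}$, with $\zeta_j$ smooth and invariant. Let $\delta_j$ be the corresponding constants, and set $\sigma=\sum_j|d\zeta_j|^2$. Choose $\rho_V$ so that
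\[
\rho_V\geq1/\delta_j\ \text{ on }\supp\zeta_j,\qquad \rho_V\sum_j\delta_j\zeta_j^2\geq1+\sigma.
\]
Since $\sum_j\zeta_jd\zeta_j=0$, we have
\[
\|D_{f\psi}u\|^2=\sum_j\|D_{f\psi}\zeta_ju\|^2-(\sigma u,u)\geq\bigl((f/\rho_V)u,u\bigr).
\]
Apply this to $ru$, and use \eqref{eq Ar}.
\end{proof}

\subsection{Sufficiency in Theorem \ref{thm zeroes}}

Suppose that $\psi$ is weakly taming, and fix a scale function $r$. Each $\rho_V$ is defined outside a cocompact set, and $\cV$ is countable. By a diagonal argument, there is a smooth invariant function $\rho_0\geq1$ tending to infinity, such that $r^2\rho_0/\rho_V$ tends to infinity for all $V\in\cV$. Part (a), with $\rho=\rho_0$, follows from Propositions \ref{prop global} and \ref{prop criterion}.

For the forward implication in (b), take $W=M$ and $f=\rho_0$. Choose $\rho\geq f(2+|df|)+1/r$. Let $\omega$ be positive and $\rho$-admissible. Outside a cocompact set, we have $\omega\geq\rho$ and $|d\omega|\leq\omega^2/\rho$, and hence
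\[
|d(\omega^2f)|\leq2\omega f|d\omega|+\omega^2|df|\leq(\omega^2f)^{3/2}(2+|df|)/\rho\leq(\omega^2f)^{3/2}/\rho_0.
\]
For small $\varepsilon>0$, the function $\varepsilon/\omega$ is a scale function. The rescaling of $D_{\omega^2f\psi}$ by this function is $\varepsilon D^\omega_{f\psi}$. By \eqref{eq global},
\[
\|\varepsilon D^\omega_{f\psi}u\|+\|u\|\geq\varepsilon\|(f/\rho_V)^{1/2}u\|
\]
for $u\in\cD_V$ supported outside a cocompact set depending on $V$. By Proposition \ref{prop criterion}, $\varepsilon D^\omega_{f\psi}$ satisfies the Baaj--Julg conditions. Hence so does $D^\omega_{f\psi}$. \hfill$\square$

\subsection{Independence of choices}

We prove Proposition \ref{prop local} by a gluing argument of the type used for relative index theorems \cite{Bunke, GL}. We may assume that $V\in\cV$.

Choose $\chi\in C^\infty(U)^G$ with values in $[0,1]$ and cocompact support, equal to $1$ near $S_0\cup S_1$. Replace the scale functions $r_j$ by $\min(r_j,\varepsilon)$, with $\varepsilon$ so small that both are equal to $\varepsilon$ near $\supp\chi$. This changes them by bounded factors, so the hypothesis of Proposition \ref{prop criterion} still holds. Let $A_j$ be the rescaled operators, and $\hat A_j=P_VA_jP_V$. These compressions have compact resolvents. Changing $f_j$ on a cocompact set perturbs $\hat A_j$ by a bounded odd operator, and does not affect its index.

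Let $\Lambda>0$. We change each $f_j$ on a cocompact set, so that both equal the same constant $t$ near $\supp\chi$, and
\begin{equation}\label{eq outside}
\|A_ju\|\geq\Lambda\|u\|\qquad\text{for all $u\in\cD_V$ supported in $\supp(1-\chi)$.}
\end{equation}
In the setting of Theorem \ref{thm growth}, set $f_j$ equal to $t$ on a large cocompact set, and use \eqref{eq first order}. In the setting of Theorem \ref{thm zeroes}(a), replace $f_j$ by $\max(f_j,t)$, and use \eqref{eq global}. In both cases, every large enough $t$ works.

Consider
\[
\hat A=\begin{pmatrix}\hat A_0&\Lambda\chi\\ \Lambda\chi&-\hat A_1\end{pmatrix}\qquad\text{on }P_VL^2(\cE_0)\oplus P_VL^2(\cE_1),
\]
with the grading on the second summand reversed. This operator is odd, and its index is $\ind\hat A_0-\ind\hat A_1$. Let $\hat A'$ be its diagonal part. The commutators of $A_j$ with $\chi$ and $P_V$ are bounded independently of $\Lambda$ and $t$, and $A_0=A_1$ near $\supp\chi$. So for $u$ in the core $\cD_V\oplus\cD_V$,
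\[
\|\hat Au\|^2\geq\|\hat A'u\|^2+\Lambda^2\|\chi u\|^2-C\Lambda\|u\|^2.
\]
By \eqref{eq outside}, we also have $\Lambda\|(1-\chi)u\|\leq\|\hat A'u\|+C\|u\|$. Therefore
\[
\|\hat Au\|^2\geq(\Lambda^2/4-C\Lambda-C^2)\|u\|^2.
\]
For large $\Lambda$, the operator $\hat A$ is invertible, so its index is zero. \hfill$\square$

\section{Optimality}\label{sec optimal}

\subsection{Necessity in Theorem \ref{thm zeroes}}

If $A$ is $G$-Fredholm for $p$, then $P_V(A+i)^{-1}$ is compact. So there is no orthonormal sequence $u_j\in\cD_V$ for which $\|Au_j\|$ is bounded. We will construct such sequences.

Suppose that $Z_V$ is not relatively cocompact. Choose points $m_j\in Z_V\cap N$ with disjoint neighbourhoods $\Omega_j$ as in Subsection \ref{sec model}, forming a locally finite family. After shrinking these, we can find a locally finite partition of unity by invariant, cocompactly supported functions, each constant on every $\Omega_j$. Taking a linear combination with small positive coefficients gives, for any positive $\rho$, a positive $k\in C^\infty(M)^G$ such that
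\begin{equation}\label{eq k}
|dk|+k+k^2\leq1/\rho,\qquad\text{$k$ is constant on each $\Omega_j$.}
\end{equation}
These constants can be made as small as we like. The function $1/k$ is $\rho$-admissible. If $\rho \geq 1$, then $k^{-2}$ satisfies \eqref{eq f rho} with $\rho/2$ in place of $\rho$. (The same construction applies without any sets $\Omega_j$.)

For (b), let $f$ and $\rho$ be given, and put $f_j=f(m_j)$. Since $D_{m_j}$ is not invertible on the invariant functions, there is a nonzero invariant $w_j\in C_c^\infty(\nu_{m_j},V\otimes\cE_{m_j})$ with $f_j^{1/2}\|D_{m_j}w_j\|<\|w_j\|$. Suppose that $\omega$ equals a large constant $\omega_j$ on $\Omega_j$. Define $u_j\in\cD_V$ by $\tilde u_j(y)=w_j(\omega_jf_j^{1/2}y)$. On $\Omega_j$, we have $D^\omega_{f\psi}=\omega_j^{-1}D-i\omega_jfc(v)$. So by \eqref{eq chart} and \eqref{eq D slice},
\[
\lim_{\omega_j\to\infty}\frac{\|D^\omega_{f\psi}u_j\|}{\|u_j\|}=f_j^{1/2}\frac{\|D_{m_j}w_j\|}{\|w_j\|}<1.
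\]
Thus $D^\omega_{f\psi}$ is not $G$-Fredholm for $p$, for a suitable $\rho$-admissible function $\omega=1/k$.

In the setting of (c), the operator \eqref{eq model} is a nondegenerate harmonic oscillator plus a constant matrix. So there is a nonzero invariant Schwartz function $w_j$ with $D_{m_j}w_j=0$. Define $u_{j,t}\in\cD_V$ by multiplying $w_j(t^{1/2}y)$ by a fixed invariant cutoff function that equals $1$ near $y=0$. By \eqref{eq chart} and \eqref{eq D slice}, there is a constant $C_j\geq1$ such that
\[
\|D_{t\psi}u_{j,t}\|\leq C_j\|u_{j,t}\|\neq0\qquad\text{for all }t\geq C_j.
\]
By \eqref{eq k}, we can choose $\omega\geq1/r$ equal to a constant $\omega_j\geq C_j$ on $\Omega_j$. Then $\omega^2g^M$ is complete. For any $\rho$, there is a function $f$ that satisfies \eqref{eq f rho} for this metric and equals a constant $f_j\geq1$ on $\Omega_j$. For $t=\omega_j^2f_j$, we have $D^\omega_{f\psi}=\omega_j^{-1}D_{t\psi}$ on $\Omega_j$. Hence $\|D^\omega_{f\psi}u_{j,t}\|\leq\|u_{j,t}\|$, and $D^\omega_{f\psi}$ is not $G$-Fredholm for $p$. \hfill$\square$

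\subsection{Sharpness of the growth condition}

\begin{lemma}\label{lem limit}
Let $A_j$ and $A_\infty$ be self-adjoint operators such that $A_js\to A_\infty s$ for all $s$ in a core of $A_\infty$. If $\tau_j\to\infty$, then $F(\tau_jA_j)s\to\sgn(A_\infty)s$ for all $s\perp\ker A_\infty$.
\end{lemma}
\begin{proof}
The hypothesis implies strong resolvent convergence. So $\phi(A_j)\to\phi(A_\infty)$ strongly for all $\phi\in C_c(\R\setminus\{0\})$. For such $\phi$, the functions $F(\tau_jx)\phi(x)$ converge uniformly to $\sgn(x)\phi(x)$. This proves the claim for vectors of the form $\phi(A_\infty)s$, and these are dense in $(\ker A_\infty)^\perp$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{prop sharp}.}
Let $G$ be $\R$ or $\R/2\pi\Z$, acting on $M=G\times\R$ by translations in the first variable $x$. Use the metric $\ell(t)^2dx^2+dt^2$, the spinor bundle trivialised by the obvious frame, and $\psi=-1$. Then $v=\partial_x$ and $|v|=\ell$. After conjugation by $\ell^{1/2}$,
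\[
D_{f\psi}=c_1\partial_t+c_2(\ell^{-1}\partial_x-if\ell),
\]
for constant Clifford matrices $c_1$ and $c_2$. The anticommutator of $D$ with $-ic_2$ is $2i\cL_{\psi/|v|}$, so $b=0$. Let $k\geq2\kappa$ be an integer.

First take $G=\R/2\pi\Z$, so that $dp=0$ and $r=1$. Then \eqref{eq growth} equals $f\ell^2/(1+\ell)$.
\begin{itemize}
\item Let $\ell\geq1$ tend to infinity, and $f=k/\ell$. On invariant sections, the operator is $c_1\partial_t-ikc_2$.
\item Let $\ell\leq1$ tend to zero, and $f=k/\ell^2$. On multiples of $e^{ikx}$, the operator is $c_1\partial_t$.
\end{itemize}
Neither operator has compact resolvent. These are the examples for the functions $1$ and $|\psi|_p/|v|$, respectively.

For $|dp|$, take $G=\R$, $\ell=1$ and $p(x,t)=x+t^2/2$. Then $r=(1+t^2)^{-1/2}$ is a scale function. Let $f=k/r$, and define unitary operators by
\[
(U_ju)(x,t)=j^{1/2}u(x+j^2/2,\,j(t-j)).
\]
They tend weakly to zero. On $C_c^\infty(\R^2,\C^2)$, the operators $j^{-1}U_j^*D_{f\psi}U_j$ converge to the invertible operator $A_\infty=c_1\partial_t-ikc_2$. By Lemma \ref{lem limit}, $U_j^*F(D_{f\psi})U_j\to\sgn(A_\infty)$ strongly. Also, $U_j^*\,p^*h\,\pi_G(e)U_j\to h(x+t)\pi_G(e)$ strongly.

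If $D_{f\psi}$ were $G$-Fredholm for $p$, these two limits would commute for all $e$ and $h$. Then $\sgn(A_\infty)$ would commute with the functions $e^{i\xi(x+t)}$ for all $\xi\in\R$, and hence with the functions $e^{i\xi t}$. This is false, since it is a nonconstant Fourier multiplier in $t$. \hfill$\square$

\begin{remark}
In the last example, a Fourier transform in $x$ shows that the norm of $\pi_G(e)(D_{f\psi}^2+1)^{-1}1_{\{|t|>R\}}$ tends to zero as $R\to\infty$. So the operators $(D_{f\psi}^2+1)^{-1}\pi_G(e)\,p^*h$ are compact. Lemma 3.5 in \cite{HS1}, which deduces the $G$-Fredholm property from this compactness, therefore needs a further hypothesis, such as boundedness of $dp$. We have not used that lemma, so Theorem \ref{thm growth} confirms Theorem 3.12 in \cite{HS1} for every $p$.
\end{remark}

\subsection{Proof of Theorem \ref{thm p}}

By the principal orbit theorem (see Section 2.8 of \cite{DK}), the principal orbits form a dense open set with connected quotient. They have codimension $d\geq1$, because $M/G$ is connected and noncompact. Let $H\subset K$ be a principal stabiliser. Two distinct equivariant maps $M\to G/K$ differ on a principal orbit, so $(G/K)^H$ has more than one point. The space $G/K$ is $K$-equivariantly diffeomorphic to a linear representation of $K$ (see \cite{Abels}). So we may view $(G/K)^H$ as a vector space, and choose a nonzero element $x_0$ in it.

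Choose disjoint tubes $\Omega_j\cong G/H\times\R^d$ around principal orbits, forming an infinite, locally finite family. The type of the bundle $\cE$ over an orbit is locally constant on the space of principal orbits. Hence $\cE|_{\Omega_j}\cong(G\times_HE)\times\R^d$, for a unitary representation $E$ of $H$ independent of $j$. Equivariant maps $\Omega_j\to G/K$ correspond to maps $\R^d\to(G/K)^H$. So for any numbers $\tau_j$, there is a smooth equivariant map $p$ on $M$ with
\[
p(gH,y)=g\cdot\bigl(\cos(2\tau_jy_1)\,x_0\bigr)\qquad\text{on }\Omega_j':=G/H\times\{|y|<1\}\subset\Omega_j.
\]

Fix $h\in C_c^\infty(G/K)$ with $h(tx_0)=t$ for $|t|\leq1$, and set
\[
h_1(gH)=\frac1{2\pi}\int_0^{2\pi}h\bigl(g\cdot(\cos(\theta)x_0)\bigr)e^{-i\theta}d\theta.
\]
Then $h_1(eH)=1/2$. So there is an $e\in C_c^\infty(G)$ for which $h_1\pi_G(e)$ has norm $2\delta>0$ on $L^2(G\times_HE)$. It has the same norm on $L^2(\cE|_{\Omega_j'})$ for every $j$. The endomorphism $\sigma=ic(dy_1)/|dy_1|$ is an equivariant self-adjoint unitary. Choose smooth unit sections $s_j$ and $s_j'$, compactly supported in $\Omega_j'$, with
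\[
|(\sigma h_1\pi_G(e)s_j,s_j')|>\delta.
\]

Let $\varphi\in C_c^\infty(M)$ be real and equal to $y_1$ near the supports of $s_j$ and $s_j'$. As $\tau\to\infty$, the operators $\tau^{-1}e^{\mp i\tau\varphi}Ae^{\pm i\tau\varphi}$ converge on $H^1_c$ to $\pm ic(d\varphi)$. Put $u_j=e^{-i\tau_jy_1}s_j$ and $u_j'=e^{i\tau_jy_1}s_j'$. By Lemma \ref{lem limit},
\[
\|F(A)u_j+\sigma u_j\|+\|F(A)u_j'-\sigma u_j'\|\to0\qquad\text{as }\tau_j\to\infty.
\]
The operator $a=p^*h\,\pi_G(e)$ commutes with $\sigma$, and its norm is bounded independently of $p$. Hence, for fixed $j$ and $\tau_j\to\infty$, uniformly in the other choices made for $p$,
\[
\begin{split}
([F(A),a]u_j,u_j')&=2\bigl(\sigma e^{-2i\tau_jy_1}p^*h\,\pi_G(e)s_j,s_j'\bigr)+o(1)\\
&=2(\sigma h_1\pi_G(e)s_j,s_j')+o(1).
\end{split}
\]
The last step uses the Riemann--Lebesgue lemma, applied to the Fourier series of $p^*h$ in $y_1$. So we can choose the numbers $\tau_j$ such that $|([F(A),a]u_j,u_j')|>\delta$ for all $j$. The sections $u_j$ are orthonormal, so $[F(A),a]$ is not compact. \hfill$\square$

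\end{document}
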